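\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\is}{\simeq}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\barQ}{\bar{\mathbb Q}_\ell}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mH}{\mathcal H}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\HC}{\on{HC}}
\newcommand{\IC}{\on{IC}}
\newcommand{\Spr}{\on{Spr}}
\newcommand{\tL}{\tilde\Lambda}

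\begin{document}

\title{A converse theorem for $\gamma$-sheaves on reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Kazhdan attach to a representation of the dual group a
non-linear Fourier transform on a reductive group, given by convolution
with a $\gamma$-sheaf. We prove a converse. Call a conjugation equivariant
$\ell$-adic complex a Fourier kernel if it acts invertibly on every
geometric principal series. We show that the $t$-exact Fourier kernels are
precisely the central translates of the $\gamma$-sheaves attached to Weyl
group invariant multisets of weights. Up to shift, every Fourier kernel is
a quotient of products of these and of finitely many explicit twists.

As an application, we determine the $\gamma$-factors of Fourier kernels on
finite reductive groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

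\section{Introduction}
\subsection{}
Fix primes $p\neq\ell$ and a connected reductive group $G$ over
$k=\overline{\mathbb F}_p$, with maximal torus $T$, Weyl group $W$, center
$Z(G)$ and dual group $\hat G$. To a representation $\rho$ of $\hat G$,
Braverman and Kazhdan \cite{BK} associate a perverse sheaf $\Phi_\rho$ on
$G$, the $\gamma$-sheaf. Convolution with it generalizes the Fourier
transform on matrices. Their conjecture that $\gamma$-sheaves are vanishing
complexes was proved by Cheng and Ng\^o \cite{CN} for $GL_n$ and by Chen
\cite{C1} in general; see \cite{LL} for the statement about functions.
Using the work of Bezrukavnikov and Deshpande \cite{BD}, Chen \cite{C2}
then constructed a functorial transfer of vanishing complexes, under which
every $\Phi_\rho$ comes from the trace kernel on $GL_n$.

These constructions take the dual group as input. In this paper we ask
whether the dual group is forced, that is, whether $G$ has any other
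non-linear Fourier transforms. We call a conjugation equivariant complex
$K$ on $G$, mixed and defined over a finite field, a \emph{Fourier kernel}
if convolution with $K$ is an autoequivalence of the category of
$\theta$-twisted complexes on the flag variety for every tame character
$\theta$ of finite order (Definition \ref{def}). The definition mentions
neither $\hat G$ nor any vanishing or stability property.

We classify Fourier kernels for every $G$. Those which act $t$-exactly are
precisely the sheaves
\[\delta_z\star\Phi_A,\]
where $z\in Z(G)$ and $\Phi_A$ is the $\gamma$-sheaf of a $W$-invariant
multiset $A$ of weights of $\hat G$, each decorated with a Kummer character
(Theorem \ref{exact}). In particular they are automatically vanishing
complexes, and they are stable up to a central translation.

Without exactness there is one further source of examples. The constant
sheaf on the unipotent variety of a simple factor of $G$ is a Fourier
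kernel, and for $p\ne2$ each direct factor $PGL_2$ carries one more. We
call these finitely many kernels the \emph{twists}. We show that every
Fourier kernel satisfies a relation
\[K\star\Phi_{\rho'}\star\tau'\is\delta_z\star\Phi_\rho\star\tau[n],\]
where $\tau,\tau'$ are products of twists and $\rho,\rho'$ are
representations of the product of $\hat G$ with a finite quotient of the
tame fundamental group of $\Gm$. More precisely, we compute the group of
fractions of the monoid of Fourier kernels (Theorem \ref{main}). In the
non-exact case we do not determine which elements of this group are
represented by actual kernels.

Over a finite field this gives the eigenvalue of a Fourier kernel on every
irreducible representation $\pi$ (Corollary \ref{functions}). For an
irreducible root system, and apart from the case of $PGL_2$, it is up to a
constant the product of a value of the central character, a quotient of
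Braverman--Kazhdan $\gamma$-factors, and a power of
$(\mathsf D\pi)(1)/\pi(1)$. Here $\mathsf D$ is Alvis--Curtis duality.

\subsection{}
For a torus the classification is a variant of theorems of Katz \cite{K}
and Gabber--Loeser \cite{GL} on hypergeometric sheaves, and we deduce it
from them in Section \ref{tori}. The reduction to the torus has three
steps. We first show that a Fourier kernel acts on each principal series by
a product of powers of full twists (Section \ref{hecke}). This uses the
equivalence of Lusztig--Yun \cite{LY}, Soergel's description of category
$\mO$, and the idea of a perverse equivalence from \cite{CR}. We then show
that the exponents do not depend on $\theta$. Finally, we cancel the full
twists with the kernels of Kazhdan--Laumon \cite{KL} and return to $G$
through the Springer sheaf. Relations between the full twist, the unipotent
variety and Alvis--Curtis duality appear earlier in \cite{BT,YD}; we prove
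the version we need in Proposition \ref{twists}.

\section{Fourier kernels}
\subsection{}
We write $D(X)$ for the bounded constructible derived category with
$\barQ$-coefficients, $D_G(G)$ for the conjugation equivariant category,
and $\star$ for $!$-convolution. A complex is \emph{arithmetic} if it comes
from a mixed complex over a finite subfield of $k$. We ignore Tate twists
until Section \ref{gamma factors}. For a connected unipotent subgroup
$V\subset G$, let $e_V$ be its dualizing complex, extended by zero.

A \emph{character} of a torus $S$ means a character $\theta$ of finite
order of its tame fundamental group. Let $\mL_\theta$ be the associated
Kummer sheaf and put $F(\theta)=R\Gamma_c(S,F\otimes\mL_\theta)$. Let
$\mC(S)$ be the regular scheme of all continuous tame characters defined in
\cite{GL}. The points of finite order are dense in each of its components.
We use the following facts from \cite[\S3]{GL}. The Euler characteristic
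$\chi(F)$ of $F(\theta)$ is independent of $\theta$. The Mellin transform
of the Verdier dual gives a contravariant functor $\mM$ from $D(S)$ to
perfect complexes on $\mC(S)$, whose derived fiber at $\theta$ is dual to
$F(\theta)$. It takes a perverse sheaf $F$ to a coherent sheaf, of generic
rank $\chi(F)$ on every component. A perverse sheaf with $\chi(F)=0$ is
called \emph{negligible}.

\begin{lemma}\label{conservative}
Suppose that the simple perverse constituents of $F\in D(S)$ are arithmetic
and that $F(\theta)=0$ for all characters $\theta$. Then $F=0$.
\end{lemma}
\begin{proof}
Let $S=\Gm$. The perverse cohomology sheaves of $F$ are negligible, so the
ordinary cohomology sheaves are successive extensions of Kummer sheaves.
These have finite order because they are arithmetic. If the top cohomology
sheaf lies in degree $i$ and has the quotient $\mL_\theta^{-1}$, then
$H^{i+2}F(\theta)\ne0$. So $F=0$. If $S=\Gm\times S'$, induction shows that
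the $!$-direct image on $S'$ of every Kummer twist of $F$ is zero. Now
apply the first case to the fibers.
\end{proof}

\subsection{}
Let $B=TU$ be a Borel subgroup and $\Psi$ the root system. For a character
$\theta$ of $T$, put
$\Psi_\theta=\{\alpha\in\Psi:\check\alpha^*\theta=1\}$ and let
$W_\theta^\circ$ be its Weyl group. The \emph{geometric principal series}
$\mP_\theta$ is the category of complexes on $G$ that are
$(B,\mL_\theta)$-equivariant on the right. We regard them as twisted
complexes on $G/B$, with the perverse $t$-structure. Let
${}_{\theta'}\mH_\theta$ be the category of such complexes that are also
$(B,\mL_{\theta'})$-equivariant on the left, and put
$\mH_\theta={}_\theta\mH_\theta$. We write $\circ$ for convolution over $B$
and $\one_\theta$ for the unit. The standard and simple objects are
$\Delta_w$ and $\IC_w$. The $\Delta_w$ are invertible, so $\mH_\theta$ and
its mixed version are rigid. We need two results of \cite{LY}.
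\begin{enumerate}
\item[(H1)] The $\Delta_w$ with $w\in W_\theta^\circ$ generate a direct
factor $\mH_\theta^\circ$ of $\mH_\theta$. Its mixed version is monoidally
equivalent to the mixed Hecke category of a reductive group with root
system $\Psi_\theta$, compatibly with standard and simple objects.
\item[(H2)] If $s\in W$ is a simple reflection whose root is not in
$\Psi_\theta$, then $\Delta_s\in{}_{s\theta}\mH_\theta$ is clean.
Convolution with it on either side takes standard objects to standard
objects.
\end{enumerate}

For $w\in W$, let $\mK_w$ be the category of complexes on $G$ equivariant
for the group of pairs $(b,b')\in B\times B$ whose images in $T$ satisfy
$\bar b=w(\bar b')$. We have $\mK_w\star\mK_{w'}\subset\mK_{ww'}$. For
$Y\in\mK_w$ put $Y_\theta=Y\star\one_\theta\in{}_{w\theta}\mH_\theta$. This
operation takes $\star$ to $\circ$. For $x\in W$ with a lift $\dot x$, we
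have, up to shift,
\begin{equation}\label{stalk}
(Y_\theta)_{\dot x}\is(Y|_{\dot xT})(\theta^{-1}).
\end{equation}
By Lemma \ref{conservative}, an arithmetic $Y$ is supported on $B$ as soon
as all the $Y_\theta$ are. The objects of $\mK_1$ supported on $B$ are the
$F\star e_U$ with $F\in D_T(T)$.

For $K\in D_G(G)$ put $\HC(K)=K\star e_U\in\mK_1$ and
$K_\theta=\HC(K)_\theta$. The restriction of $\HC(K)$ to $B$ is
$\on{Res}(K)\star e_U$, where $\on{Res}$ is parabolic restriction. The
complex $K$ is \emph{vanishing} if $\HC(K)$ is supported on $B$. Since $K$
is central for $\star$, it acts on $\mP_\theta$ by $-\circ K_\theta$, and
$K_\theta$ commutes with every object of $\mH_\theta$. Averaging from $B$
to $G$ takes $\HC(K)$ to $K\star\Spr$, where $\Spr$ is the Springer sheaf
\cite[\S1.2]{BD}. Recall that $\Spr=\delta_1\oplus\Spr'$ for some $\Spr'$.

\begin{definition}\label{def}
An arithmetic complex $K\in D_G(G)$ is a \emph{Fourier kernel} if
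$K\star-$ is an autoequivalence of $\mP_\theta$ for every character
$\theta$. It is \emph{exact} if all these autoequivalences are $t$-exact.
\end{definition}

By rigidity, $K$ is a Fourier kernel if and only if every $K_\theta$ is
invertible. Indeed, the unit and counit of adjunction, evaluated at
$\one_\theta\in\mP_\theta$, are the coevaluation and evaluation maps of
$K_\theta$. The isomorphism classes of Fourier kernels form a commutative
monoid $\on{Four}(G)$.

\begin{lemma}\label{basic}
Let $K$ and $K'$ be Fourier kernels.
\begin{enumerate}
\item We have $\chi(\on{Res}K)=\pm1$ and $K_\theta\in\mH_\theta^\circ$ for
all $\theta$.
\item The complex $K$ is indecomposable.
\item If $\HC(K)\is\HC(K')$, then $K\is K'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\theta$ has trivial stabilizer in $W$, the invertible objects of
$\mH_\theta$ are the shifts of $\one_\theta$. Hence
$\chi(\on{Res}K)=\pm1$ by \eqref{stalk}. For any $\theta$, the object
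$K_\theta$ is therefore indecomposable with a non-zero stalk at $1$, so it
lies in $\mH_\theta^\circ$.

(2) Let $K=K^1\oplus K^2$ with $\chi(\on{Res}K^1)\ne0$. Then
$K^1_\theta\ne0$, and so $K^2_\theta=0$, for all $\theta$. Lemma
\ref{conservative} gives $\HC(K^2)=0$. Thus $K^2\star\Spr=0$ and $K^2=0$.

(3) We have $K\star\Spr\is K'\star\Spr$. By (2) and the Krull--Schmidt
theorem, either $K\is K'$ or $K$ is a summand of $K'\star\Spr'$. The kernel
$K$ acts on the constant sheaf in $\mP_1$ by tensoring with
$R\Gamma_c(G,K)=R\Gamma_c(G,\HC(K))$. So $R\Gamma_c(G,K)$ and
$R\Gamma_c(G,K')$ are lines in the same degree. Since
$H_c^*(G,\Spr)=H^*(G/B)$, the complex $R\Gamma_c(G,\Spr')$ lies in strictly
positive degrees. This excludes the second possibility.
\end{proof}

\subsection{}
For $SL_2$ we have $G/U=\mathbb A^2\setminus0$, with its symplectic form.
Consider the Radon kernel $\barQ|_{\langle x,y\rangle=1}$ and the Fourier
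kernel $\mL_\psi(\langle x,y\rangle)$ of \cite{KL}, where $\mL_\psi$ is a
fixed non-trivial Artin--Schreier sheaf. For a simple reflection $s$ of $G$
with root $\alpha$, push them forward along the corresponding map
$SL_2\to G$ and convolve with $e_U$. We obtain $Y_s^+,Y_s^-\in\mK_s$.
After a shift, $(Y_s^+)_\theta=\Delta_s$. The Fourier transform of an
affine line is an Artin--Schreier sheaf on the parallel line through $0$.
Hence $Y_s^+\star Y_s^-$ is, up to shift and translation,
$(\pm\check\alpha)_!\mL_\psi\star e_U$. So after a shift
$(Y_s^-)_\theta=\Delta_s^{-1}$ for every $\theta$.

A \emph{word} is a product
$Y=Y_{s_r}^{\pm}\star\dots\star Y_{s_1}^{\pm}\in\mK_1$ with
$s_r\cdots s_1=1$. It defines a closed gallery of Weyl chambers
$(s_i\cdots s_1)^{-1}C$, starting at the dominant chamber $C$, with a sign
at each crossing. Erasing the root hyperplanes that do not belong to
$\Psi_\theta$ gives a closed signed gallery for $\Psi_\theta$. We record it
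as a word $t_m^\pm\cdots t_1^\pm$ in the simple reflections of
$W_\theta^\circ$. Every closed signed gallery for $\Psi_\theta$ based at
the dominant chamber arises in this way, since a chamber of $\Psi_\theta$
is a gallery-connected union of chambers of $\Psi$.

\begin{lemma}\label{words}
We have $Y_\theta\is\Delta_{t_m}^{\pm1}\circ\dots\circ\Delta_{t_1}^{\pm1}$.
\end{lemma}
\begin{proof}
Write $s_i\cdots s_1=yw$ with $w\in W_\theta^\circ$ and
$y\Psi_\theta^+\subset\Psi^+$. We show by induction that the first $i$
letters give $\Delta_y$ times the asserted product up to that point, and
that $\Delta_y$ is a product of objects as in (H2). Let $s$ be the next
letter. If its hyperplane is erased, then $y$ becomes $sy$ and we use (H2).
Otherwise $y$ is unchanged and $t=y^{-1}sy$ is the next simple reflection
of $W_\theta^\circ$. By (H2) we have
$\Delta_s\circ\Delta_y\is\Delta_{yt}\is\Delta_y\circ\Delta_t$. At the end
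of the word $y=1$.
\end{proof}

For an irreducible component $\Omega$ of $\Psi_\theta$ with longest element
$w_\Omega$, the \emph{full twist} is
$\Theta_\Omega=\Delta_{w_\Omega}\circ\Delta_{w_\Omega}$. Its gallery
crosses each hyperplane of $\Omega$ twice, with positive sign.

\subsection{}
We now define the twists. Let $\Psi_i$ be an irreducible component of
$\Psi$, with simple roots $S_i$ and Weyl group $W_i$. For $I\subset S_i$,
let $P_I$ be the standard parabolic subgroup whose Levi factor has as
simple roots $I$ and all simple roots outside $S_i$. Let $U_I$ be its
unipotent radical. Let $E_I$ be the relative dualizing complex over $G/P_I$
of
\[\{(g,xP_I):g\in xU_Ix^{-1}\}\subset G\times G/P_I,\]
and let $\Spr_I$ be its direct image on $G$. For $I\subset J$, the
inclusion $U_J\subset U_I$ gives a map from the pullback of $E_J$ to $E_I$.
There are no negative extensions between these complexes, so the induced
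maps $\Spr_J\to\Spr_I$ form a coherent cube. We define $\tau_i\in D_G(G)$
to be its total cone.

\begin{remark}
Normalize the Springer action so that $\delta_1$ corresponds to the trivial
representation. By transitivity of induction, $\Spr_I\to\Spr_\emptyset$ is
the inclusion of the $W_I$-invariants. By the Coxeter complex, $\tau_i$ is
the sign summand of $\Spr_\emptyset$. This is the constant perverse sheaf
on the unipotent variety of the $i$-th simple factor.
\end{remark}

If $p\ne2$ and $G_i\is PGL_2$ is a direct factor of $G$, let $\kappa_i$ be
the fiber of $\delta_1\to\omega_{G_i}$. Put
$\kappa_i'=\kappa_i\otimes\mL$, where $\mL$ is the non-trivial
multiplicative local system on $G_i$. The \emph{twists} are the $\tau_i$
and the $\kappa_i$.

\begin{proposition}\label{twists}
The complexes $\tau_i,\kappa_i,\kappa_i'$ are Fourier kernels. Up to shift,
$(\tau_i)_\theta$ is the product of the $\Theta_\Omega$ with
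$\Omega\subset\Psi_i$. Up to shift, $(\kappa_i)_\theta$ (resp.\
$(\kappa_i')_\theta$) is $\Theta_{\Psi_i}^{-1}$ if $\theta|_{T\cap G_i}$
has order $1$ (resp.\ $2$), and is $\one_\theta$ otherwise.
\end{proposition}
\begin{proof}
Enumerate $W_i$ by increasing length, and filter each $G/P_I$ by the images
of the resulting closed unions of Bruhat cells. This filters the cube. The
piece of $\Spr_I$ indexed by $w$ vanishes unless
$I\subset I(w)=\{\alpha\in S_i:w\alpha>0\}$. In that case it is the average
of $e_{wU_Iw^{-1}}$ over the cell $BwB/B$. For such $I$, the group
$wU_\emptyset w^{-1}$ is the product of $wU_Iw^{-1}$ and a subgroup of $U$.
Hence
\[e_{wU_Iw^{-1}}\star e_U\longrightarrow e_{wU_\emptyset w^{-1}}\star e_U\]
is an isomorphism. After applying $\HC$, the piece indexed by $w$ therefore
has zero total cone unless $I(w)=\emptyset$, that is, unless $w$ is the
longest element. For this $w$ we get, up to shift,
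\[\HC(\tau_i)\is e_U\star e_{wUw^{-1}}\star e_U\is
(e_U\star\delta_{\dot w}\star e_U)\star
(e_U\star\delta_{\dot w^{-1}}\star e_U).\]
Up to shift and translation, this is a positive word whose gallery goes
minimally from $C$ to $wC$ and back. Now apply Lemma \ref{words}.

The complex $\omega_{G_i}\star\one_\theta$ (resp.\
$(\omega_{G_i}\otimes\mL)\star\one_\theta$) vanishes unless
$\theta|_{T\cap G_i}$ has order $1$ (resp.\ $2$). For $SL_2$, Fourier
inversion on $\mathbb A^2$ identifies $Y_s^-\star Y_s^-$, up to shift, with
$\HC$ of the fiber of $\delta_1\to\omega_{SL_2}$. The direct image of
$\omega_{SL_2}$ is $\omega_{G_i}\oplus(\omega_{G_i}\otimes\mL)$, and the
last assertion follows.
\end{proof}

\section{Fourier kernels on tori}\label{tori}
\subsection{}
A Fourier kernel on $T$ is an arithmetic complex $F$ for which every
$F(\theta)$ is one-dimensional. For $\lambda\in X_*(T)$ and a character
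$\eta$ of $\Gm$, put
\[\Gamma(\lambda,\eta)=\lambda_!(\mL_\psi\otimes\mL_\eta)[1].\]
For a finite multiset $A$ of such pairs, let $\Gamma_A$ be the convolution
of the $\Gamma(\lambda,\eta)$. Each $\Gamma_A(\theta)$ is a line in degree
$0$. We call $A$ \emph{primitive} if all its $\lambda$ are primitive. We
call it \emph{reduced} if moreover it never contains both $(\lambda,\eta)$
and $(-\lambda,\eta^{-1})$.

For primitive $\lambda$, these two pairs define the same \emph{wall}
$D=\{\theta:\lambda^*\theta=\eta^{-1}\}\subset\mC(T)$. Let
$\pi:T\to T/\lambda(\Gm)$ be the projection, and let $L=\mL_\theta^{-1}$
for some character $\theta\in D$. Let $\Pi_D$ be the fiber of
$\delta_1\to\lambda_!\mL_\eta[2]$. There is a triangle
\begin{equation}\label{triangle}
F\star\Pi_D\longrightarrow F\longrightarrow
L\otimes\pi^!\pi_!(F\otimes L^{-1}),
\end{equation}
whose second map is the unit of adjunction. For a sum $E$ of walls, let
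$\Pi_E$ be the corresponding convolution. We use the following results.
\begin{enumerate}
\item[(T1)] A simple negligible perverse sheaf has the form
$L\otimes\pi^*N_0[1]$ for some wall $D$ and some perverse $N_0$
\cite[Th\'eor\`eme 5.1.1]{GL}. Its image under $\mM$ is $\mM(N_0)$, placed
on $D$.
\item[(T2)] A simple perverse sheaf with $\chi=1$ is the non-negligible
constituent of $\delta_t\star\Gamma_A$, for a unique $t\in T$ and a unique
reduced $A$ \cite[Th\'eor\`emes 8.2, 8.6.1]{GL}.
\item[(T3)] We have $\Gamma(\lambda,\eta)\star\Gamma(-\lambda,\eta^{-1})
\is\delta_{\lambda(-1)}\star\Pi_D$. For a perverse sheaf on $\Gm$, let
$u_0$ and $u_\infty$ be the multiplicities of the trivial character in its
semisimplified local monodromy at $0$ and at $\infty$. If $T=\Gm$ and $A$
is primitive, then $u_0(\Gamma_A)$ and $u_\infty(\Gamma_A)$ are the
multiplicities in $A$ of $(1,1)$ and $(-1,1)$. For $n\ne0$, the sheaf
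$\Gamma(n,\eta)$ is a translate of such a $\Gamma_A$ whose characters are
$|n|$-th roots of $\eta$ \cite[\S\S8.4, 8.9]{K}.
\end{enumerate}
In (T1) and (T2) the characters may a priori have infinite order. For an
arithmetic sheaf, the characters of $\Gm$ that occur are fixed by a power
of Frobenius, so they have finite order.

\begin{proposition}\label{torus}
Every Fourier kernel on $T$ is isomorphic to $\delta_t\star\Gamma_A[n]$ for
a unique $t\in T$, $n\in\bZ$ and primitive $A$. It is perverse if and only
if $n=0$.
\end{proposition}
\begin{proof}
\emph{Step 1.} Let $F$ be a Fourier kernel. Near each point of finite
order, $\mM(F)$ is a shifted line bundle. Comparing generic ranks, we see
that exactly one perverse cohomology sheaf of $F$ is not negligible. The
others have $\mM=0$ near the points of finite order, so they vanish by
Lemma \ref{conservative}. Thus $F$ is perverse up to shift, and it is
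perverse when the $F(\theta)$ lie in degree $0$. Assume this from now on.

A negligible quotient of $F$ gives a torsion subsheaf of $\mM(F)$, and so
vanishes by Lemma \ref{conservative}. Hence the cosocle $H$ of $F$ is
simple with $\chi(H)=1$, and $\ker(F\to H)$ is negligible. Let
$\on{div}F$ be the divisor of the torsion sheaf $\mM(\ker(F\to H))$. By
(T1) it is a finite sum of walls. In \eqref{triangle}, the complex
$\pi_!(F\otimes L^{-1})$ is a perverse Fourier kernel. So
$F\star\Pi_D\to F$ is a surjection of perverse Fourier kernels, and
$\on{div}(F\star\Pi_D)=\on{div}F+D$.

\emph{Step 2.} We claim that perverse Fourier kernels $F,F'$ with the same
cosocle $H$ and the same divisor are isomorphic. Let
$N=L\otimes\pi^*N_0[1]$. Every map $F\to N[1]$ factors through the second
map in \eqref{triangle}, so it vanishes on $F\star\Pi_D$. Apply this to the
successive obstructions along a composition series of $\ker(F'\to H)$. We
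find a sum of walls $E$ such that the map from $Q=F\star\Pi_E$ to $H$ lifts
to $F'$. The lift is surjective. Near the points of finite order, $\mM(F)$
and $\mM(F')$ are invertible subsheaves of $\mM(Q)$, and both equal
$\mM(Q)(-E)$. By Lemma \ref{conservative}, the maps $Q\to F$ and $Q\to F'$
have the same kernel.

\emph{Step 3.} Fix a wall $D$, given by $(\lambda,\eta)$, and finitely many
other walls. Choose $r:T\to\Gm$ with $r\lambda=\on{id}$, and a character
$\theta\in D$ lying on none of the other walls. The functor
$F\mapsto F^\flat=r_!(F\otimes\mL_\theta)$ respects convolution and takes
perverse Fourier kernels to perverse Fourier kernels. A pair belonging to
one of the other walls becomes a pair $(n,\eta')$ with $\eta'\ne1$. So by
(T3), if $A$ involves only the chosen walls, then $u_0(\Gamma_A^\flat)$ and
$u_\infty(\Gamma_A^\flat)$ are the multiplicities in $A$ of
$(\lambda,\eta)$ and $(-\lambda,\eta^{-1})$. This proves the uniqueness of
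$A$, and that of $t$ then follows from (T2).

Next, convolving $F$ with $\Pi_D$ adds one constant sheaf to the
constituents of $F^\flat$. Convolving with $\Pi_{D'}$, for one of the other
walls $D'$, adds only non-trivial Kummer sheaves. So the first operation
raises $u_0$ and $u_\infty$ by one, and the second preserves them.

\emph{Step 4.} By (T2), $F$ has the same cosocle as some
$F_0=\delta_t\star\Gamma_{A_0}$ with $A_0$ reduced. Put $E=\on{div}F$ and
$E_0=\on{div}F_0$. By Step 2, $F\star\Pi_{E_0}\is F_0\star\Pi_E$. For a
wall $D$, compute $\min(u_0,u_\infty)$ as in Step 3. On the right it is the
multiplicity of $D$ in $E$. On the left it is at least the multiplicity of
$D$ in $E_0$. Hence $E\ge E_0$, and Step 2 gives
$F\is F_0\star\Pi_{E-E_0}$. This has the required form by (T3).
\end{proof}

\subsection{}
Following \cite{C1,C2,BD}, a $W$-equivariant complex $F$ on $T$ is
\emph{central} (resp.\ \emph{strongly central}) if $W_\theta^\circ$ (resp.\
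the stabilizer of $\theta$) acts trivially on $F(\theta)$ for all
$\theta\in\mC(T)(\barQ)$. We use the following results of \cite{C1} and
\cite[Theorems 1.3, 1.4]{BD}.
\begin{enumerate}
\item[(V1)] The $W$-invariant part $\on{Ind}^W$ of parabolic induction is a
monoidal functor from central complexes to vanishing complexes, with
$\HC(\on{Ind}^WF)\is F\star e_U$. It is an equivalence on perverse sheaves.
A vanishing complex $K$ is perverse if and only if $\on{Res}K$ is.
\item[(V2)] Let $e_\psi$ be the tensor product of $e_{U^-}$ with a
non-degenerate multiplicative local system on the opposite group $U^-$.
Then $F\mapsto\on{Ind}^W(F)\star e_\psi$ is a monoidal equivalence from
central complexes to $e_\psi\star D(G)\star e_\psi$.
\end{enumerate}

Let $A$ be a $W$-invariant multiset, not necessarily primitive. Writing it
as a union of orbits gives an action of $W$ on $\Gm^A$ by permutations. The
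sheaf $\Gamma_A$ is the direct image of an external product under an
equivariant map $\Gm^A\to T$. We twist the resulting equivariant structure
by the sign of the permutation. The stabilizer of $\theta$ permutes equal
lines $H^1_c(\Gm,\mL_\psi\otimes\mL_{\eta\cdot\lambda^*\theta})$, and the
twist cancels the Koszul sign. So $\Gamma_A$ is strongly central.

\begin{definition}
The \emph{$\gamma$-sheaf} of $A$ is $\Phi_A=\on{Ind}^W(\Gamma_A)$. Let
$\rho$ be a finite direct sum of representations $\rho_\eta\boxtimes\eta$,
with $\rho_\eta$ a representation of $\hat G$ and $\eta$ a character of
$\Gm$. We put $\Phi_\rho=\Phi_A$, where $A$ consists of the pairs
$(\lambda,\eta)$ with $\lambda$ a weight of $\rho_\eta$.
\end{definition}

Each $\Phi_A$ is stable in the sense of \cite{C2}. When only the trivial
$\eta$ occurs, $\Phi_\rho$ is up to shift the sheaf of \cite{BK}, that is,
the transfer of the trace kernel along $\rho$.

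\begin{lemma}\label{central}
Let $F$ be a central complex whose underlying complex is a Fourier kernel.
Then $F\is\delta_z\star\Gamma_A[n]$ equivariantly, with $z\in Z(G)$ and $A$
primitive and $W$-invariant.
\end{lemma}
\begin{proof}
Write $F\is\delta_z\star\Gamma_A[n]$ as in Proposition \ref{torus}. By
uniqueness, $z$ and $A$ are $W$-invariant. The perverse sheaf $F[-n]$ has a
simple cosocle of multiplicity one, so its endomorphisms are scalars. The
two equivariant structures thus differ by a character of $W$. Centrality at
$\theta=1$ shows that this character is trivial.

Suppose that $\alpha(z)\ne1$ for a root $\alpha$. Since
$\check\alpha(\alpha(z))=z\,s_\alpha(z)^{-1}=1$, we have $p\ne2$,
$\alpha(z)=-1$ and $\check\alpha=2\mu$ with $\mu$ primitive. Choose
$\theta$ with $\mu^*\theta$ of order two. Then $\alpha\in\Psi_\theta$. The
multiplicative trivialization of $\check\alpha^*\mL_\theta$ takes opposite
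values at $1$ and $-1$, so $s_\alpha$ acts by $-1$ on the stalk of
$\mL_\theta$ at $z$. This contradicts centrality.
\end{proof}

In particular $\Phi_A\star\Phi_{A'}\is\Phi_{A+A'}$.

\section{Invertible objects in Hecke categories}\label{hecke}
\subsection{Cells}
In this section $\mD=\mH_1$ is the Hecke category of an arbitrary connected
reductive group, with Weyl group $W$. We fix an invertible $X\in\mD$ such
that $X\circ\IC_x\is\IC_x\circ X$ for all $x\in W$.

We order two-sided cells so that $\{1\}$ is the largest. Then $c'<c$
implies $a(c')>a(c)$, where $a$ is Lusztig's function. The complexes with
constituents in cells $\le c$ form a two-sided ideal $\mD_{\le c}$. The
quotient $\mD_c=\mD_{\le c}/\mD_{<c}$ inherits the perverse $t$-structure.
For $x,y\in c$, the complex $\IC_x\circ\IC_y$ is semisimple, and in $\mD_c$
it lies in degrees $[-a(c),a(c)]$. Its two extreme terms are both given by
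the product $t_xt_y$ in the asymptotic ring. For $x,z\in c$, the element
$t_z$ occurs in $t_ut_xt_{u'}$ for some $u,u'\in c$. For these facts see
\cite[Chapters 13--15, 18]{L}.

\begin{lemma}\label{perverse}
For each cell $c$ there is an integer $n_X(c)$ such that $X[n_X(c)]$ acts
$t$-exactly on $\mD_c$.
\end{lemma}
\begin{proof}
For $x\in c$, let $d^+(x)$ be the top degree of $X\circ\IC_x$ in $\mD_c$.
If $t_z$ occurs in $t_ut_x$, then $X\circ\IC_z[-a(c)]$ is a summand of
$\IC_u\circ X\circ\IC_x$. The latter lies in degrees $\le d^+(x)+a(c)$, so
$d^+(z)\le d^+(x)$. The same holds if $t_z$ occurs in $t_xt_u$. Thus $d^+$
has a constant value $d^+_X$ on $c$. It follows that $X$ raises the top
degree of every non-zero object of $\mD_c$ by exactly $d^+_X$. Hence
$d^+_X+d^+_{X^{-1}}=0$. Likewise the bottom degrees satisfy
$d^-_X+d^-_{X^{-1}}=0$. Since $d^-\le d^+$ for both $X$ and $X^{-1}$, we
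get $d_X^-=d_X^+$.
\end{proof}

The function $n_X$ is additive in $X$. By Proposition \ref{twists} the full
twists commute with all objects. By \cite{BFO,BDR}, $n_{\Theta_\Omega}(c)$
is twice the $a$-value of the component of $c$ belonging to $\Omega$. The
only cell with $a=0$ is $\{1\}$, and there is exactly one cell with $a=1$
for each irreducible component $\Omega$.

\subsection{Soergel bimodules}
Let $\mO$ be the category of $U$-equivariant perverse sheaves on the flag
variety, with simple objects $L_x$ and projective covers $P_x$. We recall
its description \cite{S1,S2,BGS,BY}. The category $D^b(\mO)$ is the
$U$-equivariant derived category, so $-\circ X$ is an autoequivalence
$\mathsf X$ of it.

Let $R$ be the polynomial ring of the reflection representation, generated
in degree $2$. Let $B_w$ be the indecomposable Soergel bimodules and $\tL$
the graded endomorphism algebra of their sum. It is non-negatively graded,
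semisimple in degree $0$, and free over $R$ acting on the right. The
category $\mO$ is the category of finite-dimensional modules over
$\Lambda=\tL/R_+\tL$. We write $P_x=\Lambda\epsilon_x$. The idempotent
$\epsilon_x$ belongs to $B_{w_0x}$, up to a relabelling which preserves
two-sided cells. The socle of $P_x$ is a sum of copies of $L_1$, and the
Soergel module $\epsilon_1P_x$ is indecomposable. By BGG reciprocity, the
Cartan matrix of $\Lambda$ is positive definite.

Fix $a_0\ge2$. Put $\Sigma=\{x:a(x)<a_0\}$ and
$f=\sum_{x\in\Sigma}\epsilon_x$.

\begin{lemma}\label{codim}
If $\mathfrak p\subset R$ is a prime of height at most one, then
$\tL_{\mathfrak p}f\tL_{\mathfrak p}=\tL_{\mathfrak p}$.
\end{lemma}
\begin{proof}
Multiplication by $w_0$ reverses the cell order. So the $B_w$ with
$w\in w_0\Sigma$ span a tensor ideal, and it contains $B_{w_0}$ and all the
$B_{w_0s}$ with $s$ simple. Localize at $\mathfrak p$ for the right action,
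and let $\mathcal I$ be the class of summands of objects of this ideal. It
is stable under $B_s\otimes_R-$. Write $R_w$ for the localized standard
bimodule supported on the graph of $w$. It suffices to prove that
$R_1\in\mathcal I$.

The graphs of $w\ne w'$ meet over $\mathfrak p$ only if
$\mathfrak p=(\alpha)$ for a positive root $\alpha$ and $w'=ws_\alpha$. If
$\mathfrak p$ is not of this form, then $R_1$ is a summand of $B_{w_0}$.
Otherwise choose a simple reflection $s\le s_\alpha$. Then
$w_0s_\alpha\le w_0s$ and $w_0\not\le w_0s$. So the summand of $B_{w_0s}$
attached to $\{w_0,w_0s_\alpha\}$ is non-zero, torsion free, and
generically a sum of copies of $R_{w_0s_\alpha}$. Hence
$R_{w_0s_\alpha}\in\mathcal I$. Note that $w_0s_\alpha(\alpha)>0$.

Now suppose that $R_w\in\mathcal I$, that $w(\alpha)>0$, and that $s'w<w$
for a simple reflection $s'$. Then $s'w\ne ws_\alpha$. So
$B_{s'}\otimes R_w=R_w\oplus R_{s'w}$ and $s'w(\alpha)>0$. Descending in
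this way we reach $R_1$.
\end{proof}

\begin{lemma}\label{growth}
Let $x\notin\Sigma$ and $d\ge1$. It is impossible that the syzygies of
$fP_x$ over $f\Lambda f$ of orders $d,2d,3d,\dots$ have bounded dimension
and are all indecomposable or zero.
\end{lemma}
\begin{proof}
Suppose that they are. Let $Q_\bullet$ be the minimal graded projective
resolution of $f\tL\epsilon_x$ over $f\tL f$. All these modules are free
over $R$, so $Q_\bullet$ reduces modulo $R_+$ to the minimal resolution of
$fP_x$. Form the complex of graded free $R$-modules
\[\cdots\to E_1\to E_0\to E_{-1},\qquad
E_i=\epsilon_x\tL f\otimes_{f\tL f}Q_i,\quad
E_{-1}=\epsilon_x\tL\epsilon_x.\]
By Lemma \ref{codim} and Morita theory, it is exact in codimension one.

The degrees of an indecomposable graded $f\Lambda f$-module of bounded
dimension lie in an interval of bounded length. Our assumption therefore
gives a constant $N$ and integers $d_i\ge i$ with the following property:
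$E_i$ has rank at most $N$, and the degrees of the generators of
$E_{i-1},E_i,E_{i+1}$ are within $N$ of $d_i$.

For a finitely generated graded $R$-module $M$, let $M(v)$ be its Hilbert
series divided by that of $R$. This is a Laurent polynomial, and $M(1)$ is
the rank of $M$. If $M$ is torsion then $M'(1)\le0$, with equality when $M$
is supported in codimension at least two. Let $\mathsf c(v)$ be the matrix
of the $(\epsilon_y\tL\epsilon_{y'})(v)$. Since $Q_\bullet$ is a
resolution,
\[\sigma(v):=\sum_{i\ge-1}(-1)^{i+1}E_i(v)=
\mathsf c_{xx}-\mathsf c_{x\Sigma}\,\mathsf c_{\Sigma\Sigma}^{-1}\,
\mathsf c_{\Sigma x}.\]
The series converges for $0<v<1$. The right side is a Schur complement, and
$\mathsf c(1)$ is the positive definite Cartan matrix. So $\sigma(v)$ has a
strictly positive limit as $v\to1$.

We show that the limit is zero. Let $Z_i$ be the image of $E_{i+1}\to E_i$
and $r_i$ its rank, with $Z_{-2}=0$. Exactness in codimension one gives
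\[E_i(v)\equiv Z_i(v)+Z_{i-1}(v)\pmod{(1-v)^2}.\]
The module $Z_i$ contains a free module on the images of $r_i$ generators
of $E_{i+1}$. It also embeds in a free quotient of $E_i$ on $r_i$ of its
generators. Both cokernels are torsion, so $|Z_i'(1)-r_id_i|\le r_iN$.
Hence $Z_i(v)$ is congruent modulo $(1-v)^2$ to a sum $z_i(v)$ of $r_i$
monomials whose exponents are within $N$ of $d_i$.

The polynomial $g_i=E_i-z_i-z_{i-1}$ is divisible by $(1-v)^2$. Its
coefficients are bounded, and its exponents are at bounded distance from
$d_i$. So $|g_i(v)|\le N'(1-v)^2v^i$ for $\frac12\le v<1$, with $N'$
independent of $i$. The $z_i$ cancel in the alternating sum, and we obtain
$\sigma(v)=\sum(-1)^{i+1}g_i(v)=O(1-v)$. This is a contradiction.
\end{proof}

\subsection{Rigidity}
\begin{lemma}\label{rigid}
If $n_X(c)=0$ whenever $a(c)\le1$, then $X$ is isomorphic to the unit.
\end{lemma}
\begin{proof}
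Let $\mathcal Q_j$ be the quotient of $D^b(\mO)$ by the complexes whose
constituents have $a\ge j$. We first note that $\mathsf X$ is $t$-exact on
$\mathcal Q_j$ if $n_X$ vanishes on the cells with $a<j$. Indeed, an object
$M$ lies in $\mathcal Q_j^{\le0}$ if and only if its image lies in
$\mathcal Q_{j-1}^{\le0}$ and $\on{Hom}(M,L_y[i])=0$ for all $i<0$ and all
$y$ with $a(y)=j-1$. The functor $\mathsf X$ permutes these $L_y$ in
$\mathcal Q_j$, so the assertion follows by induction.

Suppose that $n_X\ne0$. Choose $c$ with $n_X(c)\ne0$ and $a_0=a(c)\ge2$
minimal. Replacing $X$ by a positive or negative power, we may assume that
$d=n_X(c)\ge2$ and that $\mathsf XL_y\is L_y[-d]$ modulo lower cells for
all $y\in c$. Fix $x\in c$ and $j\ge1$. Let $C^\bullet$ be the minimal
complex of projectives representing $\mathsf X^jP_x$. The multiplicity of
$P_y$ in $C^i$ equals that of $L_x$ in $H^{-i}(\mathsf X^{-j}L_y)$. This is
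zero for $y\notin\Sigma\cup c$. For $y\in c$ it is one if $(y,i)=(x,jd)$,
and zero otherwise.

Let $y\in\Sigma$, and work in the quotient by the cells outside
$\Sigma\cup c$. There the cohomology of $M=\mathsf X^{-j}L_y$ in non-zero
degrees has all its constituents in $c$. For $z\in c$ and $i\le0$ we have
\[\on{Hom}(M,L_z[jd+i])=\on{Hom}(L_y,L_z[i])=0,\qquad
\on{Hom}(L_z[jd-i],M)=\on{Hom}(L_z,L_y[i])=0.\]
So $M$ lies in degrees $(-jd,0]$. We conclude that
\[C^\bullet=[C^0\to\dots\to C^{jd-1}\to P_x],\]
where each $C^i$ with $i<jd$ is a sum of $P_y$ with $y\in\Sigma$.

The functor $\mathsf X$ is $t$-exact on $\mathcal Q_{a_0}$, whose heart is
the category of $f\Lambda f$-modules. So $fC^\bullet$ has cohomology only
in degree $0$, and this cohomology $N_j$ is the image of $fP_x$ under an
autoequivalence. The module $fP_x$ is indecomposable, because each non-zero
submodule meets the indecomposable module $\epsilon_1P_x$. Thus $N_j$ is
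indecomposable, of length independent of $j$. By Schanuel's lemma, $N_j$ is
the direct sum of the $jd$-th syzygy of $fP_x$ and a projective module.
This contradicts Lemma \ref{growth}.

Hence $n_X=0$, and $\mathsf X$ is $t$-exact on $D^b(\mO)$. So
$\mathsf XL_1$ is simple. It is non-zero in $\mathcal Q_1$, so it equals
$L_1$. Therefore $X$ is the unit.
\end{proof}

\begin{proposition}\label{full twist}
Suppose that the coefficient of $1$ in the class
$[X]\in K_0(\mD)=\bZ[W]$ is non-zero. Then
$X\is\prod_\Omega\Theta_\Omega^{m_\Omega}[n]$ for unique integers
$m_\Omega$ and $n$.
\end{proposition}
\begin{proof}
The central element $[X]$ acts on $K_0(\mD_c)$ by $(-1)^{n_X(c)}$ times a
permutation. So it acts semisimply on the regular representation, and its
eigenvalues are roots of unity. Its trace is a non-zero multiple of $|W|$.
Hence $[X]=\pm1$, and all the $n_X(c)$ have the same parity. There is
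therefore a unique shifted product of powers of full twists whose function
$n$ agrees with $n_X$ on the cells with $a\le1$. Apply Lemma \ref{rigid} to
the quotient.
\end{proof}

\section{The converse theorem}
\subsection{Exact kernels}
\begin{thm}\label{exact}
For $K\in D_G(G)$ the following are equivalent.
\begin{enumerate}
\item $K$ is an exact Fourier kernel.
\item $K$ is a Fourier kernel which is perverse and vanishing.
\item $K\is\delta_z\star\Phi_A$ with $z\in Z(G)$ and $A$ primitive and
$W$-invariant.
\end{enumerate}
The pair $(z,A)$ is unique.
\end{thm}
\begin{proof}
Assume (1). Then $K_\theta$ is a simple perverse sheaf, and it is
invertible in $\mH_\theta^\circ$. By (H1), the $\IC_w$ with $w\ne1$ lie in
a proper ideal of $\mH_\theta^\circ$. So $K_\theta\is\one_\theta$ for all
$\theta$. Thus $K$ is vanishing and $\on{Res}K$ is a perverse Fourier
kernel on $T$, and (2) follows from (V1).

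Assume (2). By (V1), $K=\on{Ind}^W(F)$ for a perverse central sheaf $F$.
The object $K_\theta$ is invertible and supported on $B$, so $F$ is a
Fourier kernel. Now (3) follows from Lemma \ref{central}, and the
uniqueness from Proposition \ref{torus}. Finally, (3) gives
$K_\theta\is\one_\theta$ for all $\theta$, which implies (1).
\end{proof}

\subsection{Exponents}
Let $K$ be a Fourier kernel. By Lemma \ref{basic}(1), we may transport a
mixed model of $K_\theta$ through (H1) and apply Proposition
\ref{full twist}. The quotient by the full twists is then a shift of the
unit, twisted by a Frobenius character, and we can transport it back. We
obtain
\[K_\theta\is\prod_{\Omega\subset\Psi_\theta}
\Theta_\Omega^{m_\Omega(\theta)}[n(\theta)].\]
For $\alpha\in\Omega$ put $m_\alpha(\theta)=m_\Omega(\theta)$. The set of
$\theta$ with $\alpha\in\Psi_\theta$ is a single wall, unless $p\ne2$ and
$\check\alpha\in2X_*(T)$. In that case it is a union of two walls.

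\begin{lemma}\label{constant}
The function $m_\alpha$ is constant on the characters of each of these
walls.
\end{lemma}
\begin{proof}
Let $\theta$ be a character on such a wall $D$. By Lemma \ref{words} there
is a word $Y$ with
$Y_\theta\is\prod\Theta_\Omega^{-m_\Omega(\theta)}$, whose gallery crosses
the hyperplane of $\alpha$ with total sign $-2m_\alpha(\theta)$. Put
$Z=K\star Y$ and
\[N=\pi_!(Z|_{\dot s_\alpha T}\otimes\mL_\theta^{-1}),\qquad
\pi:T\to T/\check\alpha(\Gm).\]
By \eqref{stalk}, for $\theta'=\theta\cdot\pi^*\nu\in D$ the stalk of
$Z_{\theta'}$ at $\dot s_\alpha$ is a shift of $N(\nu^{-1})$. It vanishes
for $\nu=1$, so $\mM(N)$ vanishes generically on the neutral component.
Hence all perverse cohomology sheaves of $N$ are negligible. The stalk
therefore vanishes on a dense open subset of \emph{every} component of $D$.

We shrink this subset so that $\Psi_{\theta'}=\{\pm\alpha\}$ on it. For a
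character $\theta'$ in it, $Z_{\theta'}$ is then a shift of the unit. By
Lemma \ref{words}, $Z_{\theta'}$ is also a shift of
$\Theta_{\{\pm\alpha\}}^{m_\alpha(\theta')-m_\alpha(\theta)}$. So
$m_\alpha(\theta')=m_\alpha(\theta)$. The dense open subsets attached to
two choices of $\theta$ have a character in common, and the lemma follows.
\end{proof}

Let $m_i(K)$ be the exponent of $\Psi_i$ at $\theta=1$. We say that $K$ is
\emph{balanced} if $m_\alpha(\theta)=m_i(K)$ for all $i$, all $\theta$ and
all $\alpha\in\Psi_i\cap\Psi_\theta$.

By Lemma \ref{constant}, this equality can fail only on the second wall of
a root with $\check\alpha\in2X_*(T)$. Such a root is a short root of a
direct factor $SO_{2r+1}$ of $G$. Its second wall contains the character
$\theta_0$ defined by the spin cover, and $\Psi_{\theta_0}=\Psi$. If
$r\ge2$, this factor has a long root $\beta$, whose coroot is primitive.
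Then
\[m_\alpha(\theta_0)=m_\beta(\theta_0)=m_\beta(1)=m_i(K).\]
So the equality can fail only for $SO_3=PGL_2$ with $p\ne2$. For such a
factor, let $m_i'(K)$ be the exponent on the second wall. The pairs
$(m_i,m_i')$ of $\tau_i,\kappa_i,\kappa_i'$ are $(1,1)$, $(-1,0)$ and
$(0,-1)$.

We need one more invariant. By (V2) there is a central complex $V(K)$,
multiplicative in $K$, with
$K\star e_\psi\is\on{Ind}^W(V(K))\star e_\psi$. By (V1),
\begin{equation}\label{whittaker}
\HC(K)\star e_\psi\is V(K)\star e_U\star e_\psi.
\end{equation}
Any $F\in D(T)$ is recovered, up to a fixed shift, by restricting
$F\star e_U\star e_\psi$ to $T$. In particular $V(K)$ is arithmetic. The
kernel $K$ acts on the indecomposable object
$e_\psi\star\one_\theta\in\mP_\theta$ by tensoring with
$V(K)(\theta^{-1})$. So $V(K)$ is a Fourier kernel on $T$, and Lemma
\ref{central} applies to it.

\begin{lemma}\label{balanced}
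Let $K$ be balanced with all $m_i(K)\ge0$, and put
$\tau=\prod\tau_i^{m_i(K)}$. Then
\[K\star\Phi_{A'}\is\delta_z\star\Phi_A\star\tau[n]\]
for some $z\in Z(G)$, $n\in\bZ$ and primitive $W$-invariant $A,A'$.
\end{lemma}
\begin{proof}
Let $Y$ be the word for $\HC(\tau)$ from the proof of Proposition
\ref{twists}, with all signs changed to $-$. By Lemma \ref{words},
$(K\star Y)_\theta$ and $(\tau\star Y)_\theta$ are shifts of $\one_\theta$
for all $\theta$. Hence
\[K\star Y\is F\star e_U,\qquad\tau\star Y\is F'\star e_U,\]
where $F,F'$ are Fourier kernels on $T$. They are perverse up to shift, so
their $T$-equivariant structures are the trivial ones. Computing
$K\star\tau\star Y$ in two ways gives
$K\star F'\star e_U\is\tau\star F\star e_U$.

By Proposition \ref{torus} there is a Fourier kernel $F''$ with
$F'\star F''\is\Gamma_{A'}$ for a primitive $W$-invariant $A'$. Put
$F_1=F\star F''$. Then in $\mK_1$ we have
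\[\HC(K\star\Phi_{A'})\is\tau\star F_1\star e_U.\]
Convolving with $e_\psi$ and using \eqref{whittaker}, we get
$V(K)\star\Gamma_{A'}\is V(\tau)\star F_1$. Apply Lemma \ref{central} to
$V(K)$ and $V(\tau)$. The uniqueness in Proposition \ref{torus} then shows
that $F_1\is\delta_z\star\Gamma_A[n]$ with $z$ central and $A$ invariant.
Thus
\[\HC(K\star\Phi_{A'})\is\HC(\delta_z\star\Phi_A\star\tau[n]),\]
and we conclude by Lemma \ref{basic}(3).
\end{proof}

\subsection{Classification}
Let $\mathcal T$ be the finite set of twists. Let $\mathcal A$ be the set
of $W$-orbits of pairs $(\lambda,\eta)$, where $\lambda$ is a primitive
weight of $\hat G$ and $\eta$ is a character of $\Gm$.

\begin{thm}\label{main}
Let $G$ be any connected reductive group over $k$. The shifts, the central
translations, the twists and the $\gamma$-sheaves define an isomorphism
from
\[\bZ\times Z(G)(k)\times\bZ^{\mathcal T}\times\bZ^{(\mathcal A)}\]
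onto the group of fractions of $\on{Four}(G)$. In particular, for every
Fourier kernel $K$ there are representations $\rho,\rho'$, products of
twists $\tau,\tau'$, an element $z\in Z(G)$ and an integer $n$ such that
\[K\star\Phi_{\rho'}\star\tau'\is\delta_z\star\Phi_\rho\star\tau[n].\]
\end{thm}
\begin{proof}
The exponents $m_i,m_i'$ are additive. They vanish on shifts, translations
and $\gamma$-sheaves, and their values on the twists are linearly
independent. The invariant $V$ is multiplicative and sends
$\delta_z\star\Phi_A[n]$ to $\delta_z\star\Gamma_A[n]$. So the map is
injective by Proposition \ref{torus}.

Let $K$ be a Fourier kernel. After convolution with powers of the
$\kappa_i$ and $\kappa_i'$ it becomes balanced. After convolution with
powers of the $\tau_i$ its exponents become non-negative. Lemma
\ref{balanced} then gives a relation of the stated form, with two
differences: it involves multisets in place of representations, and some
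$\kappa_i'$ may occur on the left. The kernel
$\kappa_i'\star\kappa_i\star\tau_i$ has all exponents zero. It is therefore
vanishing, and of the form $\delta_z\star\Phi_A[n]$ by Theorem \ref{exact}.
So we can remove the $\kappa_i'$ by convolving both sides with powers of
$\kappa_i\star\tau_i$. This proves surjectivity.

Finally, every $W$-invariant element of $\bZ[X_*(T)]$ is the character of a
virtual representation of $\hat G$. So $A-A'$ is the difference of the
weight multisets of two representations $\rho,\rho'$. Adding the same
representation to both, we may assume that the multiset of $\rho'$ contains
$A'$. Now convolve both sides with the $\gamma$-sheaf of the complement.
\end{proof}

\section{Gamma factors of finite reductive groups}\label{gamma factors}
Suppose that $G$ is split over $\mathbb F_q$ and that $K$ is a Fourier
kernel defined over $\mathbb F_q$, with trace function $f_K$. On an
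irreducible representation $\pi$ of $G(\mathbb F_q)$, the operator
$\sum_gf_K(g)\pi(g)$ is a scalar $\gamma_K(\pi)$. Let $\omega_\pi$ be the
central character of $\pi$. Let $\mathsf D\pi$ be its Alvis--Curtis dual,
the virtual character $\sum_I(-1)^{|I|}\on{Ind}_{P_I}^G(\pi^{U_I})$, where
$P_I$ runs over all standard parabolic subgroups and we take rational
points throughout.

If $A$ is stable under $\eta\mapsto\eta^q$, then $\Phi_A$ has a Weil
structure, unique up to a scalar. We write $\gamma_A=\gamma_{\Phi_A}$ for
the Braverman--Kazhdan $\gamma$-factor. By \cite[Proposition 5.3]{C2},
$\gamma_A(\pi)$ depends only on the semisimple parameter of $\pi$, and up
to a fixed power of $q$ it is the trace of a twisted Frobenius on one of
the lines $\Gamma_A(\theta)$. In particular it is non-zero.

\begin{corollary}\label{functions}
Suppose that $\Psi$ is irreducible and that $PGL_2$ is not a direct factor
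of $G$. There are a constant $c\ne0$, an element $z\in Z(G)(\mathbb F_q)$,
an integer $m$ and multisets $A,A'$ such that
\[\gamma_K(\pi)=c\,\omega_\pi(z)\,\frac{\gamma_A(\pi)}{\gamma_{A'}(\pi)}
\left(\frac{(\mathsf D\pi)(1)}{\pi(1)}\right)^m\]
for every irreducible $\pi$. If $K$ is exact, we may take $m=0$ and
$A'=\emptyset$.
\end{corollary}
\begin{proof}
There is a single twist $\tau$. The trace function of $\Spr_I$ is the sum
of the idempotents of the rational conjugates of $U_I$. It acts on $\pi$ by
$[G:P_I]\dim\pi^{U_I}/\dim\pi$. Hence
$\gamma_\tau(\pi)=(\mathsf D\pi)(1)/\pi(1)$, which is non-zero because
$\pm\mathsf D\pi$ is irreducible.

By the uniqueness in Theorem \ref{main}, $z$ and $A-A'$ are fixed by
Frobenius. Enlarging $A$ and $A'$ by the same multiset, we may assume that
each is fixed. The two sides of the relation in Theorem \ref{main} then
give two Weil structures on one indecomposable complex. They differ by a
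scalar times an element of $1+\mathfrak r$, where $\mathfrak r$ is the
radical of the endomorphism ring. Filtering the cohomology of the stalks by
the powers of $\mathfrak r$, we see that the two trace functions are
proportional. This gives the formula. The last assertion follows from
Theorem \ref{exact}.
\end{proof}

\begin{example}
Let $G=SL_2$. The function $\gamma_\tau$ is $q$ on the trivial
representation and $q^{-1}$ on the Steinberg representation. It is $1$ on
the other constituents of principal series and $-1$ on cuspidal
representations. So it is not stable. The fiber $K$ of
$\delta_1\to\omega_G$ is a Fourier kernel with $m=-1$. Its $\gamma$-factor
is $q^{-2}$ on the trivial representation and $1$ elsewhere. The product
$\gamma_K\gamma_\tau$ is stable. Up to a constant, it is $\omega_\pi(-1)$
times the $\gamma$-factor of the adjoint representation of
$\hat G=PGL_2$.
\end{example}

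\end{document}
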